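\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Rigidity of Gaussian Conditional Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Gaussian image of a Hilbert two-form, and let $T$ be its mean
determinant model. We prove that their singular-value counts satisfy
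$N_A(t)=N_T(t)+O(\log(2+N_T(t)))$ at all thresholds simultaneously. At one
threshold the error is sub-Gaussian, with variance proxy of order
$\log(2+N_T(t))$. The constants are absolute, the bounds cover all conditional
spectra at once, and no regularity of the data is assumed. Both logarithms have
optimal order. The uniform bound extends to weighted sample covariance matrices
with $4+\epsilon$ moments. For Wiener area it yields a counting formula with
logarithmic remainder for every trace-class covariance.
\end{abstract}
\maketitle

\section{The conditional rigidity theorem}\label{sec:main}

Zhao \cite[Theorem~1]{Zhao} realized the conditional determinants of a Gaussian
two-form by operators and compared them with a mean model. That comparison gives
equal Schatten classes and equivalent resolvent traces. It also gives equivalent
counting functions, without a rate, under two regularity conditions
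\cite[Lemma~1]{Zhao} that hold for Wiener area. Theorem~\ref{thm:main} removes
both conditions and finds the order of the error. Theorem~\ref{thm:rows} treats
non-Gaussian rows, and Theorem~\ref{thm:area} treats Wiener area. We do not
revisit the determinant concentration criterion of \cite{Zhao}.

Rigidity estimates for general covariance matrices
\cite{KY,Yang,FMPW,WQ} assume comparable dimensions, bounded populations and
regularity of the limiting spectrum, and they lose a small power of the
dimension. For Dyson Brownian motion, \cite{HL} allows general initial data with
an index error polylogarithmic in the dimension. Logarithmic errors are known
for regular unitary ensembles and Wigner matrices \cite{CFLW,BLZ,LY}. Here the
dimension does not appear. Our proof adds one row at a time while moving the
spectral parameter. This device goes back to \cite{MP}, and \cite{CM} uses it in
martingale form at real parameters; for continuous characteristics see
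\cite{HL,vSW}. The flat vectors below come from \cite{BSS}, and the
real-rootedness argument follows \cite{MSS}.

\paragraph{Notation and preliminaries.}
A compact operator $T$ has singular values $s_1(T)\ge s_2(T)\ge\cdots$, operator
norm $\|T\|$ and Hilbert--Schmidt norm $\|T\|_2$. Put
\[
 N_T(t)=\#\{k:s_k(T)>t\},\qquad
 \mathcal R_T(\lambda)=\sum_k\frac{\lambda^2s_k(T)^2}{1+\lambda^2s_k(T)^2}.
\]
For $T$ real, skew-adjoint and Hilbert--Schmidt, put
$Z_T(\lambda)=\det_2(I+\lambda T)=\prod_k(1+\lambda^2s_{2k}(T)^2)$.

Let $Q\ge0$ be trace class, with positive eigenvalues $(q_i)$. Let $B$ be
skew-adjoint and Hilbert--Schmidt on a real Hilbert space with orthonormal basis
$(f_h)$, and let the rows $\xi_i$ be independent isonormal processes on that
space. In an eigenbasis of $Q$, the Gaussian image of $B$ is
\[
 A_{ik}=\sqrt{q_iq_k}\sum_{h,l}B_{hl}\,\xi_i(f_h)\xi_k(f_l),
 \qquad \E\|A\|_2^2=2e_2(q)\|B\|_2^2,
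\]
where $e_k$ is the $k$th elementary symmetric function. In finite dimensions
$A=XBX^\top$, where $X$ has rows $\sqrt{q_i}\,\xi_i^\top$. We quote the following
from \cite[Theorem~1(a)]{Zhao}. With $b_h=s_{2h}(B)^2$, the function
\begin{equation}\label{eq:mean}
 \E Z_A(\lambda)=\sum_{k\ge0}(2k)!\,e_{2k}(q)e_k(b)\lambda^{2k}
\end{equation}
equals $Z_T$ for a deterministic skew-adjoint Hilbert--Schmidt operator $T$.
Almost surely, for every finite set $J$, the function
$\E[Z_A\mid\xi_i:i\in J]$ equals $Z_{T_J}$ for an operator $T_J$ of the same
kind.

Reveal distinct rows $i_1,i_2,\ldots$ in a predictable order, so that $i_j$
depends only on the rows already seen. Put $J_j=\{i_1,\ldots,i_j\}$ and
$T_j=T_{J_j}$. The stages are the integers $j\ge0$ and a terminal symbol $*$,
with $T_*=A$. We estimate
\[
 \Delta(t)=\sup_j|N_{T_j}(t)-N_T(t)|,
\]
where the supremum runs over all stages.

\paragraph{The row process.}
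Write $\ind Y$ for the number of negative eigenvalues of a Hermitian matrix $Y$.
Call $Y$ \emph{admissible} if it is positive semidefinite or its spectrum, with
multiplicities, is symmetric about zero. Fix an invertible admissible
$m\times m$ matrix $Y_0$ and numbers $x_1,\ldots,x_n>0$. Given a filtration
$(\mathcal G_j)$, a predictable enumeration $(i_j)$ of $\{1,\ldots,n\}$, and
adapted vectors $\zeta_j\in\mathbb C^m$, set
\begin{equation}\label{eq:process}
 Y_j=Y_{j-1}-x_{i_j}^{-1}\zeta_j\zeta_j^*,\qquad \sI=\ind Y_n-\ind Y_0 .
\end{equation}
At step $j$ write $\E'=\E[\,\cdot\mid\mathcal G_{j-1}]$ and
$\cZ(F)=\zeta_j^*F\zeta_j-\tr F$. This is a \emph{row process} if, for some
$\rho\in(2,3]$ and $\Gamma<\infty$,
\begin{equation}\label{eq:Q}
 \E'\cZ(F)=0,\qquad (\E'|\cZ(F)|^\rho)^{1/\rho}\le\Gamma\|F\|_2
\end{equation}
whenever $F=f(Y_{j-1})$ with $f$ a predictable scalar function.

A step is \emph{Gaussian} if $\zeta_j$ is conditionally a real standard Gaussian
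vector. Then \eqref{eq:Q} holds for all predictable $F$, with $\rho=3$ and an
absolute $\Gamma$. A step is \emph{flat} if $\zeta_j$ is the sum of a
predictable orthonormal eigenbasis of $Y_{j-1}$. Then $\cZ(f(Y_{j-1}))=0$.
A process is \emph{mixed} if its steps are Gaussian up to a stopping time
$\varsigma\ge0$ and flat afterwards. The counts of $A$, $T$ and $T_j$ will all be
values of $2\sI$ for mixed processes.

\begin{theorem}[Rigidity of conditional spectra]\label{thm:main}
There are absolute constants $c,C>0$ such that \textup{(a)} and \textup{(b)}
hold for every $Q$, every $B$ and every predictable order.

\smallskip\noindent\textup{(a) One threshold.} For $t>0$ and $u\ge1$,
\begin{equation}\label{eq:tail}
 \Pbb(\Delta(t)>u)\le C\exp\Bigl(-\frac{cu^2}{\log(2+N_T(t)/u)}\Bigr).
\end{equation}
In particular $\E\Delta(t)^2\le C\log(2+N_T(t))$.

\smallskip\noindent\textup{(b) All thresholds.} There is a random variable
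$\Xi\ge0$ with $\Pbb(\Xi>u)\le Ce^{-u}$ such that
\begin{equation}\label{eq:uniform}
 \Delta(t)\le C\log(2+N_T(t))+\Xi\qquad\text{for all }t>0.
\end{equation}
Hence, if $T$ has infinite rank, $N_{T_j}(t)\sim N_T(t)$ as $t\downarrow0$,
almost surely and uniformly in $j$. In any rank, almost surely, for all stages
and all $\lambda,p>0$,
\begin{equation}\label{eq:consequences}
 |\mathcal R_{T_j}(\lambda)-\mathcal R_T(\lambda)|
 \le C\log(2+\mathcal R_T(\lambda))+\Xi,\qquad
 \sum_k|s_k(T_j)^p-s_k(T)^p|<\infty .
\end{equation}

\smallskip\noindent\textup{(c) Sharpness.} There are data and thresholds with
$N_T(t)$ arbitrarily large and
$\E|N_A(t)-N_T(t)|^2\ge c\log N_T(t)$. There is one pair $(Q,B)$ for which
\[
 \limsup_{t\downarrow0}\frac{|N_A(t)-N_T(t)|}{\log N_T(t)}\ge c
 \qquad\text{almost surely.}
\]
\end{theorem}

\begin{theorem}[Non-Gaussian rows]\label{thm:rows}
Let $\xi_1,\ldots,\xi_n\in\mathbb C^m$ be independent, each satisfying
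\eqref{eq:Q} for all deterministic $F$. Let $X$ have rows $\sqrt{q_i}\,\xi_i^*$,
with $q_i>0$, and let $\cB$ be admissible. Let $\sN(t)$ count the zeros in
$(t,\infty)$ of the real-rooted polynomial $z\mapsto\E\det(z-X\cB X^*)$. For
$u\ge0$, with probability at least $1-2e^{-u}$,
\[
 \bigl|\#\{\text{eigenvalues of }X\cB X^*\text{ in }(t,\infty)\}-\sN(t)\bigr|
 \le C\bigl(\log(2+\sN(t))+u\bigr)\quad\text{for all }t>0,
\]
where $C$ depends only on $\rho$ and $\Gamma$.
\end{theorem}

The hypothesis holds for independent centered entries of unit variance with
bounded moments of order $2\rho>4$ \cite[Lemma~B.26]{BS}.

\section{The row characteristic}\label{sec:char}

Both upper bounds come from the next estimate. Constants depend only on $\rho$
and $\Gamma$, so they are absolute for mixed processes.

\begin{proposition}[Index gain]\label{prop:index}
There is a number $\cN\in[0,m]$, determined by $Y_0$ and $(x_i)$, with the
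following properties.

\textup{(i)} Every row process satisfies
$\Pbb\bigl(|\sI-\cN|>C(\log(2+\cN)+u)\bigr)\le e^{-u}$ for $u\ge0$.

\textup{(ii)} Every mixed process satisfies
$\Pbb(|\sI-\cN|>u)\le C\exp\bigl(-cu^2/\log(2+\cN/u)\bigr)$ for $u\ge1$.
\end{proposition}

\subsection{A deterministic count and two errors}
The Marchenko--Pastur theorem \cite{MP,SB} provides a compactly supported
positive measure $\nu$ of mass $m$ such that, for $\Im z>0$, the function
$g=\int(y+z)^{-1}d\nu(y)$ satisfies
\begin{equation}\label{eq:MP}
 g=\tr(Y_0+v)^{-1},\qquad v=z-\sum_i\kappa_i,\qquad\kappa_i=(x_i-g)^{-1}.
\end{equation}
(Use the spectral law of $Y_0$, aspect ratio $n/m$ and weights $-m/x_i$.) Define
\[
 \cN=\nu((-\infty,0))-\ind Y_0 .
\]
The measure $\nu$ has no atom at zero. Otherwise $|g(\ii\eta)|\to\infty$ as
$\eta\downarrow0$, which forces $v\to0$ and $g\to\tr Y_0^{-1}$. Thus
$-\eta\Im g(\ii\eta)=\int\eta^2(y^2+\eta^2)^{-1}d\nu$ takes every value
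$K\in(0,m)$. Fix such a $K$ and the corresponding $\eta$. Multiply $Y_0$ and all
$x_i^{-1}$ by $-\Im g(\ii\eta)$. This preserves $\sI$ and $\cN$, and from now on
\[
 z=\ii K,\qquad \Im g=-1 .
\]
With $\phi_i=\arg(x_i-g)\in(0,\pi)$ and $\sigma_i=\sin\phi_i$, we have
$\kappa_i=\sigma_ie^{-\ii\phi_i}$ and $\Im\kappa_i=-\sigma_i^2$. The
characteristic is the predictable sequence
\[
 v_j=\ii K-\sum_{i\notin J_j}\kappa_i,\qquad
 S_j=\Im v_j=K+\sum_{i\notin J_j}\sigma_i^2 .
\]
Put $R_j=(Y_j+v_j)^{-1}$. At time $j$, let $y_1\le\cdots\le y_m$ be the
eigenvalues of $Y_j$, and let $\varphi_a=\arg(y_a+v_j)$. We follow the errors
\[
 \varepsilon_j=S_j(\tr R_j-g),\qquad \delta_j=\vartheta_j-\vartheta_0,
 \qquad\text{where }\ \vartheta_j=\sum_a\varphi_a
 +\sum_{i\notin J_j}\bigl(\phi_i+\Im(\kappa_ig)\bigr).
\]
Both vanish at $j=0$.

Put $\psi(\phi)=\phi-\sin\phi\cos\phi$, and define $\Psi$ by
$\Psi(\cot\phi)=\psi(\phi)/\sin^2\phi$. Then $\Psi'=2(\phi\cot\phi-1)<0$,
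$\Psi''=2\psi(\phi)>0$ and $\Psi(0)=\pi/2$. Also $\psi$ increases on $[0,\pi]$,
and
\begin{equation}\label{eq:psi}
 \psi(\phi)+\psi(\pi-\phi)=\pi,\qquad \psi(\phi)\ge\tfrac23\sin^3\phi,\qquad
 |\psi(\phi)-\pi\mathbf1_{\{\phi>\pi/2\}}|\le\tfrac\pi2\sin^2\phi .
\end{equation}
The imaginary and real parts of $\tr R_j$ give
\begin{gather}
 \sum_a\sin^2\varphi_a=S_j^2\|R_j\|_2^2=S_j-\Im\varepsilon_j,\label{eq:ward}\\
 \sum_a\psi(\varphi_a)+\sum_{i\notin J_j}\psi(\phi_i)
 =\vartheta_j-K\Re g-\Re\varepsilon_j.\notag
\end{gather}
By \eqref{eq:MP}, the function
$\tr\log(Y_0+v)+\sum_i(\log(1-g/x_i)+\kappa_ig)$ has $z$-derivative $g$. It
equals $m\log z+o(1)$ as $z\to\ii\infty$, so it is $\int\log(y+z)\,d\nu$. Hence
$\vartheta_0-K\Re g=\int\psi(\arg(y+\ii K))\,d\nu$. By \eqref{eq:psi} this is
within $\pi K/2$ of $\pi\nu((-\infty,0))$. Therefore
\begin{equation}\label{eq:count}
 \Bigl|\sum_a\psi(\varphi_a)+\sum_{i\notin J_j}\psi(\phi_i)
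 -\pi(\ind Y_0+\cN)\Bigr|\le\frac\pi2K+|\delta_j|+|\varepsilon_j| .
\end{equation}
At $j=n$ we have $v_n=\ii K$, so \eqref{eq:psi}--\eqref{eq:count} give
\begin{equation}\label{eq:terminal}
 |\sI-\cN|\le K+|\delta_n|+|\varepsilon_n| .
\end{equation}

\subsection{Cubic angle sums}
The quadratic sums above can be as large as the dimension. The cubic sums are
bounded by the count. Put $M=\cN+K$.

\begin{lemma}\label{lem:cubic}
We have $\cN\ge0$ and $\sum_i\sigma_i^3\le CM$. If $|\varepsilon_j|\le K$ and
$|\delta_j|\le M$, then $S_j^3\tr|R_j|^3=\sum_a\sin^3\varphi_a\le CM$.
\end{lemma}
\begin{proof}
We first show that $\sum_a\psi(\varphi_a)\ge\pi\ind Y_0$ at time zero. This is
clear for $Y_0>0$. For a symmetric spectrum, suppose that
$\theta=\arg v_0<\pi/2$. Then $-g=\sum_{y_a>0}2v_0/(y_a^2-v_0^2)$ has argument
in $(\theta,\pi-\theta)$, so $\phi_i<\pi-\theta$. Thus $\ii K$ and every
$-\kappa_i$ have argument in $(\theta,\pi)$. So does their sum $v_0$, a
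contradiction. Hence $\Re v_0\le0$, which gives
$\arg(y+v_0)+\arg(-y+v_0)\ge\pi$ for real $y$. The claim follows from
\eqref{eq:psi}.

Now \eqref{eq:count} at $j=0$ gives $0\le\sum_i\psi(\phi_i)\le\pi\cN+\pi K/2$.
Letting $K\downarrow0$ shows that $\cN\ge0$. The bound on $\sum_i\sigma_i^3$
follows from \eqref{eq:psi}.

At time $j$ we have $Y_j\le Y_0$, so $y_a<0$ for $a\le\ind Y_0$. For these $a$,
\[
 \cot(\pi-\varphi_a)\ge-\frac{\Re v_j}{S_j}
 =\frac1{S_j}\sum_{i\notin J_j}\sigma_i^2\cot\phi_i=:\bar c .
\]
Use monotonicity of $\Psi$, then \eqref{eq:ward}, then Jensen's inequality with
weight $K/S_j$ at zero:
\[
 \sum_{a\le\ind Y_0}\psi(\pi-\varphi_a)\le2S_j\Psi(\bar c)
 \le\pi K+2\sum_{i\notin J_j}\psi(\phi_i)\le CM .
\]
Inserting this into \eqref{eq:count} gives
$\sum_{a>\ind Y_0}\psi(\varphi_a)\le CM$. Apply \eqref{eq:psi} to both sums.
\end{proof}

\subsection{One row}
Take $L\ge L_0$ and $K=K_0L$, where $L_0$ and $K_0$ are large constants. The
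constants in this subsection do not depend on them. At step $j$, write
$x,\kappa,\sigma,\phi$ for the data of row $i_j$, and put $\zeta=\zeta_j$,
$S=S_j$ and $\tau=\sigma^2/S$. Thus $S_{j-1}=(1+\tau)S$. Define
\[
 \alpha_j=\begin{cases}\tau,&S\le M,\\ \tau(\sigma+\sqrt{M/S}),&S>M,\end{cases}
 \qquad
 \beta_j=\tau\Bigl(1+\frac{L^2}K\Bigr)\Bigl(\frac KS\Bigr)^{\rho/2-1}
 +\alpha_j\mathbf1_{\{S>M\}} .
\]
For decreasing $f\ge0$ we have
$\sum_j\sigma_{i_j}^2f(S_j)\le\int_K^\infty f(y/2)\,dy$. Together with
Lemma~\ref{lem:cubic}, this gives the pathwise bounds
\begin{equation}\label{eq:budgets}
 \sum_j\alpha_j\le C\Lambda,\qquad\sum_j\beta_j\le C(1+L^2/K),\qquad
 \Lambda:=\log(2M/K).
\end{equation}
Introduce the predictable quantities
\[
 R=(Y_{j-1}+v_j)^{-1},\qquad H=\kappa R,\qquad
 d_j=\tfrac12\Im\bigl(\tr H^2-\E'\cZ(H)^2\bigr).
\]
Put $D_j=\sum_{k\le j}d_k$ and $V_j=(\varepsilon_j,\delta_j-D_j)\in\mathbb R^3$.

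\begin{lemma}[One-step bounds]\label{lem:step}
Suppose $|\varepsilon_{j-1}|\le L$ and $|\delta_{j-1}|\le M$. Then
$|d_j|\le C\alpha_j$ and
\begin{equation}\label{eq:drift}
 |\E'V_j|\le(|V_{j-1}|^2+C\alpha_j)^{1/2}+C\beta_j .
\end{equation}
The increment $h=V_j-\E'V_j$ satisfies $|h|\le C$ and
$\E'|h|^2\le C(\alpha_j+\beta_j)$. For a Gaussian or flat step, also
\begin{equation}\label{eq:mgf}
 \E'\bigl[|h|^2e^{\lambda|h|}\bigr]\le C\alpha_je^{C\lambda^2\alpha_j},
 \qquad0\le\lambda\le cK .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Predictable bounds.}
We have $\|R\|\le1/S$ and $\|H\|\le\sigma/S$. Since $v_j=v_{j-1}+\kappa$, also
$R_{j-1}=R(1-H)^{-1}$. By \eqref{eq:ward} and Lemma~\ref{lem:cubic},
\begin{equation}\label{eq:chi}
 S\|R\|_2^2=1+O(L/S),\qquad \chi:=S^2\tr|R|^3\le C\min(1,M/S).
\end{equation}
In particular $\|H\|_2^2\le2\tau\le1$ and
$\tau(\sigma+\sqrt\chi)\le C\alpha_j$. Put
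\begin{gather*}
 a=\tr HR,\qquad b=\kappa(\tr R-g),\qquad w=b+\cZ(H),\\
 F=SH(R+a),\qquad \gamma=\|\Im H\|_2^2,\qquad b_*=\sigma L/S .
\end{gather*}
Then $|Sa|\le2\sigma$, and
\begin{equation}\label{eq:b}
 b=\frac{\kappa\,\varepsilon_{j-1}}{S_{j-1}}-\tr H^2(1-H)^{-1},\qquad
 |b|\le Cb_*\le\tfrac14 .
\end{equation}
The definitions of the budgets and \eqref{eq:Q} give
\begin{equation}\label{eq:small}
 b_*^2+b_*\sqrt\tau+\tau^{\rho/2}+\E'|w|^\rho\le C\beta_j,\qquad
 b_*^2\tau+\tau^2\le C\alpha_j .
\end{equation}

Every eigenvalue $r$ of $R$ has $\Im r=-S|r|^2$, and $\Im\kappa=-|\kappa|^2$.
Consequently
\[
 \Im(\kappa r)=-\kappa\bar r\,(Sr+\bar\kappa),\qquad\text{so}\qquad
 \sqrt\gamma=\|H(SR+\bar\kappa)\|_2\le C\sqrt\tau\,(\sigma+\sqrt\chi).
\]
Moreover
$Sa=\bar\kappa S\|R\|_2^2+2\ii S\tr(R\Im H)=\bar\kappa+O(b_*+\sqrt{S\gamma})$.
Writing $F=H(SR+\bar\kappa)+(Sa-\bar\kappa)H$, we obtain
\begin{equation}\label{eq:F}
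 \gamma\le C\sqrt{\tau\gamma}\le C\alpha_j,\qquad
 \|F\|_2\le C(\sqrt\gamma+b_*\sqrt\tau).
\end{equation}
Since $\Im\cZ(H)=\cZ(\Im H)$, Cauchy--Schwarz gives
$|d_j|\le C\sqrt{\tau\gamma}\le C\alpha_j$.

\emph{The trace error.}
We have $x-\zeta^*R\zeta=(1-w)/\kappa$, so
\begin{equation}\label{eq:SM}
 R_j-R=\frac{\kappa R\zeta\zeta^*R}{1-w}.
\end{equation}
Its trace norm is at most $1/S$, because $R$ is normal and
$|x-\zeta^*R\zeta|\ge S|R\zeta|^2$. Hence $U=S(\tr R_j-\tr R-a)$ satisfies
\[
 |U|\le C,\qquad (1-w)U=\cZ(F)+Sab .
\]
Now
$\varepsilon_j=\varepsilon_{j-1}/(1+\tau)-S\tr RH^2(1-H)^{-1}+U$.
Substitute $U=\cZ(F)+Sab+wU$, and use \eqref{eq:b} and $\kappa a=\tr H^2$:
\begin{equation}\label{eq:eps}
 \varepsilon_j=\frac{1+\tr H^2}{1+\tau}\,\varepsilon_{j-1}
 -\tr FH(1-H)^{-1}+\cZ(F)+wU .
\end{equation}
Here $\Re\tr H^2=\|H\|_2^2-2\gamma=\tau-2\gamma+O(\tau L/S)$. The coefficient of
$\varepsilon_{j-1}$ therefore has modulus at most $1-\gamma+C\tau L/S$.
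Considering $|w|\le1/2$ and $|w|>1/2$ separately gives
\[
 |wU|\le C|w|\,(|\cZ(F)|+b_*)+C|w|^\rho .
\]
By \eqref{eq:small}, \eqref{eq:F} and Cauchy--Schwarz,
\[
 |\E'\varepsilon_j|\le(1-\gamma)|\varepsilon_{j-1}|+C\sqrt{\tau\gamma}+C\beta_j .
\]
If $S>M$, the middle term is $O(\beta_j)$. If $S\le M$, then $\tau=\alpha_j$,
and convexity gives
$((1-\gamma)|\varepsilon_{j-1}|+C\sqrt{\tau\gamma})^2
\le|\varepsilon_{j-1}|^2+C^2\alpha_j$. In both cases
$|\E'\varepsilon_j|\le(|\varepsilon_{j-1}|^2+C\alpha_j)^{1/2}+C\beta_j$.

\emph{The phase error.}
Moving $v_{j-1}$ to $v_j$ changes $\sum_a\varphi_a$ by $-\Im\tr\log(1-H)$.
Subtracting $x^{-1}\zeta\zeta^*$ then changes it by
$\arg(x-\zeta^*R\zeta)\in[0,\pi)$. The latter equals $\phi+\arg(1-w)$, with the
principal argument. Thus
\[
 \delta_j-\delta_{j-1}=\arg(1-w)+\Im b+\Im\tr\bigl(-\log(1-H)-H\bigr).
\]
For every $w$ we have $\arg(1-w)=-\Im w-\frac12\Im w^2+O(|w|^\rho)$. The last
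trace is $\frac12\tr H^2+O(\tau^{3/2})$. By \eqref{eq:small},
$\E'\delta_j-\delta_{j-1}=d_j+O(\beta_j)$. This completes the proof of
\eqref{eq:drift}.

\emph{Fluctuations.}
Up to a predictable vector, $V_j$ equals
\[
 \tilde h=\Bigl(U-\frac{Sab}{1-b},\ \arg(1-w)-\arg(1-b)\Bigr).
\]
This vector is bounded. When $|\cZ(H)|\le1/4$, its coordinates are
\[
 \frac{\cZ(F)}{1-w}+\frac{Sab\,\cZ(H)}{(1-w)(1-b)}
 \qquad\text{and}\qquad \arg\Bigl(1-\frac{\cZ(H)}{1-b}\Bigr).
\]
Therefore, in all cases,
\begin{equation}\label{eq:h}
 |\tilde h|\le C\bigl(|\cZ(F)|+|\cZ(\Im H)|+|\cZ(b_*H)|
 +\min(1,|\cZ(H)|^2)\bigr).
\end{equation}
The matrices $F$, $\Im H$ and $b_*H$ have squared Hilbert--Schmidt norm
$O(\alpha_j)$ and operator norm $O(1/S)$. The last term has second moment at
most $\E'|\cZ(H)|^\rho\le C\beta_j$. This proves the bounds for a general step.

For a flat step $h=0$. For a Gaussian step, diagonalizing the real symmetric
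parts of a predictable matrix $G$ gives
\[
 \E'e^{\lambda|\cZ(G)|}\le4e^{C\lambda^2\|G\|_2^2}\qquad(\lambda\|G\|\le c).
\]
Also $\E'|\cZ(G)|^k\le C_k\|G\|_2^k$. Taking $G=H$ and $\lambda=c'yS$ yields
$\Pbb(|\cZ(H)|>y\mid\mathcal G_{j-1})\le4e^{-cy^2S}$ for $0\le y\le1$. Hence
$\E'\exp(cS\min(1,|\cZ(H)|^2))\le C$. By \eqref{eq:h}, \eqref{eq:small} and
H\"older's inequality,
\[
 \E'|\tilde h|^4\le C\alpha_j^2,\qquad
 \E'e^{2\lambda|\tilde h|}\le Ce^{C\lambda^2\alpha_j}\qquad(0\le\lambda\le cK).
\]
Centering preserves both bounds, since $|\E'\tilde h|\le C\sqrt{\alpha_j}$.
Cauchy--Schwarz now gives \eqref{eq:mgf}.
\end{proof}

\section{Uniform counting comparison}\label{sec:comparison}

\subsection{Tail bounds along the characteristic}
If $K\ge m$, then $|\sI-\cN|\le K$ trivially, so assume $K<m$. Let $j_*$ be the
first $j$ with $|V_j|>L$ or $|\delta_j|>M$, and put $j_*=\infty$ if there is
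none. Lemma~\ref{lem:step} applies at every step $j\le j_*$, and there
$|D_j|\le C\Lambda$. For large $K_0$ we have $L+C\Lambda\le M$. Thus $j_*\le n$
implies $|V_{j_*}|>L$.

The function $\Phi(V)=\exp\sqrt{1+\lambda^2|V|^2}$ satisfies
$\|\nabla^2\Phi\|\le2\lambda^2\Phi$ and $\Phi(V+h)\le e^{\lambda|h|}\Phi(V)$.
By Taylor's formula and Lemma~\ref{lem:step}, for $j\le j_*$,
\[
 \E'\Phi(V_j)\le\Phi(\E'V_j)\bigl(1+\lambda^2\E'[|h|^2e^{\lambda|h|}]\bigr)
 \le\Phi(V_{j-1})\,e^{C\lambda^2\alpha_j+C\lambda\beta_j}.
\]
This holds with $\lambda=1$ for every row process, and with $0<\lambda\le cK$
for a mixed process. Fix $K_0$ and $L_0$ so large that
$C\sum_j\beta_j\le L/2$, as \eqref{eq:budgets} permits. Optional stopping gives
\begin{equation}\label{eq:stop}
 \Pbb(j_*\le n)\le e\cdot\exp(-\lambda L/2+C\lambda^2\Lambda).
\end{equation}
On $\{j_*>n\}$, \eqref{eq:terminal} gives
\begin{equation}\label{eq:final}
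 |\sI-\cN|\le K+2L+|D_n|,\qquad |D_n|\le C\Lambda .
\end{equation}
Take $\lambda=1$, and let $L$ be a large multiple of $\log(2+\cN)+u$. This
proves Proposition~\ref{prop:index}(i).

For a mixed process, let $\lambda$ be a small multiple of $L/\Lambda$ in
\eqref{eq:stop}. We claim that
\begin{equation}\label{eq:goal}
 \Pbb(|\sI-\cN|>CL)\le Ce^{-cL^2/\Lambda}.
\end{equation}
This follows from \eqref{eq:final} if $L\ge\Lambda$, and it is trivial if
$L\le\sqrt\Lambda$. Lemma~\ref{lem:drift} below covers the remaining range,
where $e^{-L/2}\le e^{-L^2/(2\Lambda)}$. Since
$\Lambda=\log(2+2\cN/(K_0L))$, \eqref{eq:goal} proves
Proposition~\ref{prop:index}(ii); bounded $u$ is absorbed in the constant.

\subsection{Cancellation of the drift}
\begin{lemma}\label{lem:drift}
For a mixed process and $L\ge\sqrt\Lambda$, we have
$\Pbb(j_*>n,\ |D_n|>CL)\le Ce^{-L/2}$.
\end{lemma}
\begin{proof}
For a Gaussian step $\E'\cZ(H)^2=\tr H^2+\tr HH^\top$. Hence
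\begin{equation}\label{eq:D}
 2D_n=-\Im\sum_{j\le\varsigma}\tr HH^\top+\Im\sum_{j>\varsigma}\tr H^2 .
\end{equation}
Let $\sharp$ be the identity or transposition. In the first case consider the
steps $j\le j_*$, and in the second the steps $j\le\min(j_*,\varsigma)$. It
suffices to bound all partial sums of $\Im\tr HH^\sharp$ by $CL$, outside an
event of probability $Ce^{-L/2}$.

\emph{A Riccati comparison.}
Put
\[
 W_j=\tr R_jR_j^\sharp,\qquad W=\tr RR^\sharp,\qquad
 \widehat W_j=\frac{W_0}{1-W_0\Sigma_j},\qquad
 \Sigma_j=\sum_{i\in J_j}\kappa_i^2 .
\]
Since $|W_0|\le1/S_0$ and $|\Sigma_j|\le S_0-S_j$, we have $|W_0\Sigma_j|<1$ and
$|\widehat W_j|\le1/S_j$. Also
$1-W_0\Sigma_j=(1-W_0\Sigma_{j-1})(1-\kappa^2\widehat W_{j-1})$. All three
factors have positive real part, so their principal logarithms add. As
$\sum_j\tau^2\le C$, we obtain
\begin{equation}\label{eq:telescoping}
 \Bigl|\Im\sum_{k\le j}\kappa_{i_k}^2\widehat W_{k-1}\Bigr|\le C,\qquad
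 S^2(\widehat W_j-\widehat W_{j-1}-\kappa^2\widehat W_{j-1}^2)=O(\alpha_j).
\end{equation}

\emph{The random recursion.}
Define
\[
 F_1=S^2\kappa(RR^\sharp R+R^\sharp RR^\sharp),\qquad
 F_2=S\kappa RR^\sharp,\qquad F_3=S\kappa R^\sharp R,
\]
and put $a_k=\tr F_k$ and $z_k=\cZ(F_k)$. H\"older's inequality for Schatten
norms gives $|a_1|\le2\sigma\chi$, $|a_2|=|a_3|\le2\sigma$ and
$\|F_k\|_2\le2\sqrt{\tau\chi}$. Condition \eqref{eq:Q} applies to each $F_k$,
because transposition occurs only at Gaussian steps. At those steps $\zeta$ is
real, so in both cases \eqref{eq:SM} also holds with $R_j^\sharp$ and
$R^\sharp$, with the same $w$. Therefore
\[
 S^2(W_j-W)=\frac{a_1+z_1}{1-w}+\frac{(a_2+z_2)(a_2+z_3)}{(1-w)^2}.
\]
The left side has modulus at most $2$, by the trace-norm bound after
\eqref{eq:SM}. Expanding $R_{j-1}=R(1-H)^{-1}$ gives
\[
 S^2(W_{j-1}-W)=a_1+O(\tau\chi),\qquad
 S^2\kappa^2W_{j-1}^2=a_2^2+O(\sigma\tau).
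\]
Thus $S^2(W_j-W_{j-1}-\kappa^2W_{j-1}^2)=\upsilon+O(\alpha_j)$, where
$\upsilon=S^2(W_j-W)-a_1-a_2^2$ is bounded. Put $z_*=|z_1|+|z_2|+|z_3|$. Taylor
expansion for $|w|\le1/2$, and boundedness for $|w|>1/2$, give
\begin{gather*}
 \upsilon=\upsilon_0+\upsilon_1,\qquad
 \upsilon_0=(a_1+2a_2^2)w+z_1+a_2(z_2+z_3),\\
 |\upsilon_1|\le C(\sigma|w|^2+|w|z_*+z_*^2+|w|^\rho).
\end{gather*}
We have $|\E'\upsilon_0|\le C\sigma(\chi+\sigma)b_*\le CL\alpha_j$. By
\eqref{eq:small}, $\E'|\upsilon_0|^2+\E'|\upsilon_1|\le C(\alpha_j+\beta_j)$.
Boundedness of $\upsilon$ gives
$|\upsilon|^2\le C(|\upsilon_0|^2+|\upsilon_1|)$. Hence
$|\E'\upsilon|+\E'|\upsilon|^2\le C(L\alpha_j+\beta_j)$.

\emph{Conclusion.}
The difference $\omega_j=S_j^2(W_j-\widehat W_j)$ starts at zero and satisfies
\[
 \omega_j=\frac{1+\kappa^2(W_{j-1}+\widehat W_{j-1})}{(1+\tau)^2}\,
 \omega_{j-1}+\upsilon+O(\alpha_j).
\]
By \eqref{eq:ward}, the predictable coefficient has modulus at most
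$1+\tau L/S$. Taylor's formula gives
\[
 \E'\sqrt{1+|\omega_j|^2}\le(1+\tau L/S)\sqrt{1+|\omega_{j-1}|^2}
 +C(L\alpha_j+\beta_j).
\]
Pathwise, $\prod_j(1+\tau L/S)\le C$ and $\sum_j(L\alpha_j+\beta_j)\le CL^3$.
Divide by the partial products, subtract the accumulated last terms, and add
$CL^3$. The result is a nonnegative supermartingale. Its maximal inequality
gives $\Pbb(\max_j|\omega_j|>e^L)\le CL^3e^{-L}$. Outside this event,
\[
 |\tr HH^\sharp-\kappa^2\widehat W_{j-1}|\le C\tau\min(1,e^L/S).
\]
These errors sum to $O(L)$. Now use \eqref{eq:telescoping} and \eqref{eq:D}.
\end{proof}

\subsection{From indices to counts}\label{sec:indices}
Work in the setting of Theorem~\ref{thm:rows}. The case $\cB=0$ is trivial.
Otherwise restrict $\cB$ to its range and project the rows, which preserves
\eqref{eq:Q}. Put $Y_0=\cB^{-1}$ and
\[
 f_J(v,s)=\prod_{i\notin J}(1-sq_i\partial_v)\,
 \det\Bigl(Y_0-s\sum_{i\in J}q_i\xi_i\xi_i^*+v\Bigr).
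\]
We use the rank-one formula
$\det(Y+v-y\zeta\zeta^*)=\det(Y+v)\,(1-y\zeta^*(Y+v)^{-1}\zeta)$. It shows that
averaging over a row and inserting a flat vector both apply $1-y\partial_v$ to
$\det(Y+v)$. By Sylvester's identity,
\[
 f_J(0,s)=\det Y_0\cdot\E[\det(I-sX\cB X^*)\mid\xi_i:i\in J].
\]

The polynomial $f_J$ does not vanish when $\Im v>0$ and $\Im s\le0$. Indeed, the
matrix inside the determinant has positive definite imaginary part. Each factor
$1-sq_i\partial_v$ preserves nonvanishing, since a nonconstant polynomial $f$
without zeros in the upper half-plane has $\Im(f'/f)<0$ there. By Hurwitz's
theorem and reality of the coefficients,
$f_J(0,s)=\det Y_0\prod_k(1-s\mu_k)$ with real $\mu_k$. Put
$\sN_J(t)=\#\{k:\mu_k>t\}$. Then $\sN_\varnothing=\sN$, and for the full set $J$
the function $\sN_J$ counts eigenvalues of $X\cB X^*$.

Fix $t>0$ different from every $\mu_k$. Run \eqref{eq:process} with $x_i=t/q_i$,
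using first the rows in $J$ and then flat vectors. We claim that
\begin{equation}\label{eq:identity}
 \sI=\sN_J(t).
\end{equation}
For real $s$, write $f_J(v,s)=\prod_a(v+y_a(s))$ with real $y_a(s)$. The numbers
$y_a(0)$ and $y_a(1/t)$ are the eigenvalues of $Y_0$ and $Y_n$, and none is
zero. So the increment of $\arg f_J(\ii\epsilon,s)$ along $[0,1/t]$ tends to
$\pi\sI$ as $\epsilon\downarrow0$. By nonvanishing, the increment is the same
along the lower semicircle from $0$ to $1/t$. There it tends to the increment of
$\arg\prod_k(1-s\mu_k)$, which is $\pi\sN_J(t)$. This proves
\eqref{eq:identity}.

For $J=\varnothing$ the process is flat and $\sI=\sN(t)$ is deterministic. Hence
$|\sN(t)-\cN|\le u$ whenever the bound in Proposition~\ref{prop:index}(ii) is
below one. In particular $|\sN(t)-\cN|\le C\sqrt{\log(2+\cN)}$, and so
$\cN\le2\sN(t)+C$. After changing the constants, both parts of
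Proposition~\ref{prop:index} therefore hold with $\sN(t)$ in place of $\cN$.
In the Gaussian setting take $\cB=\ii B$. Then $\det(I-s\ii A)=Z_A(\ii s)$, so
$2\sN_J=N_{T_J}$ and $2\sN=N_T$.

\subsection{Hilbert-space limit and all thresholds}
Let $A^{(n)}$ retain the first $n$ rows and the first $n$ invariant planes of
$B$, and let $T^{(n)}$ and $T^{(n)}_J$ be its models. Then
$\E\|A^{(n)}-A\|_2^2\to0$. For $\lambda\ge0$, it follows that
$Z_{A^{(n)}}(\lambda)\to Z_A(\lambda)$ in probability. The means converge by
\eqref{eq:mean}, so Scheff\'e's lemma gives convergence in $L^1$. Along a
subsequence, almost surely, $Z_{T^{(n)}_J}(\lambda)\to Z_{T_J}(\lambda)$ for all
finite $J$ and rational $\lambda\ge0$, and likewise at the terminal stage. The
Taylor coefficients are nonnegative, so Vitali's theorem makes the convergence
locally uniform. By Hurwitz's theorem, the counts converge at every threshold
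that is not a singular value of the limit.

Exclude the countably many $t$ that are, with positive probability, a singular
value of one of these operators. Fix $k$, and let $\varsigma$ be the first $j$
at which
\[
 j=k,\qquad\text{or}\quad i_{j+1}>n,\qquad\text{or}\quad
 |N_{T^{(n)}_j}(t)-N_{T^{(n)}}(t)|>u,
\]
or at which no row remains. This is a stopping time. The rows
$i_1,\ldots,i_\varsigma$, followed by flat vectors, form a mixed process with
$2\sI=N_{T^{(n)}_\varsigma}(t)$. By Section~\ref{sec:indices}, the probability
that $i_1,\ldots,i_k\le n$ and some stage $j\le k$ deviates by more than $u$ is
bounded as in \eqref{eq:tail}, with $T^{(n)}$ in place of $T$. Let $n\to\infty$
and then $k\to\infty$. The process with only Gaussian steps handles the terminal
stage in the same way. All counts are right-continuous step functions, so
Fatou's lemma restores the excluded thresholds. This proves
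Theorem~\ref{thm:main}(a).

For each integer $k\ge0$, the set $\{t:N_T(t)=k\}$ is an interval or is empty.
On a compact subinterval, monotonicity of the counts shows that $\Delta$ is
largest at an endpoint. Exhaust the interval by such subintervals. For a large
constant $C_1$, \eqref{eq:tail} then gives
\[
 \Pbb\Bigl(\sup_{t:\,N_T(t)=k}\Delta(t)>C_1\log(2+k)+u\Bigr)
 \le C(2+k)^{-2}e^{-u}.
\]
Summing over $k$ proves \eqref{eq:uniform}. The same two arguments prove
Theorem~\ref{thm:rows}: use Proposition~\ref{prop:index}(i) with all rows
random, and replace $u$ by $u+2\log(2+k)$.

Finally, $\mathcal R_T(1/t)$ is the average of $N_T(ty)$ against the probability
density $2y(1+y^2)^{-2}$ on $(0,\infty)$. Jensen's inequality gives the first
bound in \eqref{eq:consequences}. For the second, write
\[
 \sum_k|s_k(T_j)^p-s_k(T)^p|=\int_0^\infty pt^{p-1}|N_{T_j}(t)-N_T(t)|\,dt .
\]
The integrand vanishes for large $t$. It is integrable at zero by
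\eqref{eq:uniform} and $N_T(t)\le\|T\|_2^2/t^2$.

\section{Sharpness through independent clusters}\label{sec:sharp}

\subsection{Finite models}
Let $\mathsf n$ be the number of positive eigenvalues of a $k\times k$ GUE
matrix. It has the law of a sum of independent Bernoulli variables
\cite[Theorem~7]{HKPV}, and its variance satisfies
$\mathsf v_k\sim(2\pi^2)^{-1}\log k$ \cite{Gus}. Tilt its law by
$e^{s\mathsf n}$, with $0\le s\le1$. The variance stays between $\mathsf v_k/e$
and $e\mathsf v_k$, so at $s=1$ the mean has increased by an amount in the same
range. For large $k$, Chebyshev's inequality gives tilted probability at least
$1/2$ to the event
$\mathsf v_k/4\le\mathsf n-\E\mathsf n\le3\mathsf v_k$. Since
$\E e^{\mathsf n-\E\mathsf n}\ge1$, its original probability is at least
$\frac12e^{-3\mathsf v_k}$. The same argument applies to $k-\mathsf n$. Thus,
for large $k$,
\begin{equation}\label{eq:anti}
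 \Pbb(|\mathsf n-a|\ge\mathsf v_k/4)\ge k^{-1/2}\qquad\text{for every real }a.
\end{equation}

Let $B$ act on $\mathbb R^{2k^2}$, with each of the singular values
$1,\ldots,k$ carried by $k$ planes. Let $Q=I_n/n$. The nonzero eigenvalues of
$\ii A$ are those of $\Sigma^{1/2}(\ii B)\Sigma^{1/2}$, where $\Sigma=X^\top X$.
As $n\to\infty$, the matrix $G_n=\sqrt n(\Sigma-I)$ converges in law to a GOE
matrix $G$. By first-order perturbation theory, the $k$ eigenvalues near $l$ are
$l+ln^{-1/2}\mu+O_{\Pbb}(1/n)$. Here $\mu$ runs over the eigenvalues of the
compression of $G_n$ to $\ker(\ii B-l)$.

Complex conjugation exchanges the positive and negative spectral subspaces of
$\ii B$. For $e,f,e',f'$ in the positive subspace, we therefore have
$f^\top f'=0$ and
\[
 \E(e^*Gf)(e'^*Gf')=(e^*f')(e'^*f).
\]
So $G$ compresses to a GUE matrix on that subspace, and its $k$ diagonal blocks
are independent GUE matrices. Hence the variables $\frac12N_A(l)-k(k-l)$,
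$1\le l\le k$, converge jointly to independent copies of $\mathsf n$. They take
finitely many values, so the convergence is in total variation. Fix $n$ large in
terms of $k$. Then $\operatorname{Var}N_A(1)\ge\mathsf v_k$, and
\eqref{eq:anti} gives
\begin{equation}\label{eq:clusters}
 \Pbb\bigl(\max_l|N_A(l)-a_l|<\mathsf v_k/2\bigr)\le2e^{-\sqrt k}
 \qquad\text{for all deterministic }(a_l).
\end{equation}
We have $N_T(1)\le2k^2$ by \eqref{eq:mean}. Also $N_T(1)\to\infty$ as
$k\to\infty$, by \eqref{eq:tail}. This proves the first assertion of
Theorem~\ref{thm:main}(c).

\subsection{One infinite model}
Let $(Q_r,B_r)$ be the finite model with parameter $k_r$. Put
$Q=\bigoplus_r\epsilon_rQ_r$ and $B=\bigoplus_r\epsilon_rB_r$. Let $m_r$ be the
total input and output dimension of the blocks before the $r$th. Choose $k_r$
successively so that $\mathsf v_{k_r}\ge8m_r$ and $2e^{-\sqrt{k_r}}\le2^{-r}$.
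Let $A_{[r]}$ use only block $r$, and let $A_{[\le r]}$ use the first $r$
blocks. Their difference has rank at most $2m_r$.

The thresholds $t_{r,l}=\epsilon_r^2l$, $1\le l\le k_r$, are almost surely not
singular values of $A_{[\le r]}$. Indeed, $\det(t-\ii A_{[\le r]})$ is a nonzero
polynomial in the Gaussian entries. Moreover
$\E\|A-A_{[\le r]}\|_2^2=\E\|A\|_2^2-\E\|A_{[\le r]}\|_2^2$ is as small as we
wish when the later $\epsilon$'s are small. We can therefore choose
$(\epsilon_r)$ successively so that $Q$ is trace class, $B$ is Hilbert--Schmidt,
$\epsilon_r^2k_r\to0$, and
\[
 \Pbb\bigl(N_A(t_{r,l})=N_{A_{[\le r]}}(t_{r,l})\text{ for all }l\bigr)
 \ge1-2^{-r}.
\]
Apply \eqref{eq:clusters} to $A_{[r]}$ with $a_l=N_T(t_{r,l})$. By the
Borel--Cantelli lemma, almost surely every large $r$ has an $l$ with
\[
 |N_A(t_{r,l})-N_T(t_{r,l})|\ge\mathsf v_{k_r}/2-2m_r\ge\mathsf v_{k_r}/4,
 \qquad N_A(t_{r,l})\le3k_r^2 .
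\]
The operator $T$ has infinite rank by \eqref{eq:mean}, so $N_A\sim N_T$ by
part (b). Thus $\log N_T(t_{r,l})\le3\log k_r$ for large $r$. This completes the
proof of Theorem~\ref{thm:main}.

\section{Application to Wiener area}\label{sec:area}

Let $W$ be a Hilbert-valued Wiener process with trace-class covariance $Q$, and
put
\[
 A=\frac12\int_0^1(W_s\otimes dW_s-dW_s\otimes W_s),\qquad
 \Theta(t)=\frac2\pi\sum_i\arctan\frac{q_i}{2t}.
\]
In infinite rank, \cite[Theorem~2(a)]{Zhao} proves $N_A(t)\sim\Theta(t)$. For
$Q=I_d$, Dela Cruz and Oberhauser \cite{DO} prove that the empirical law of the
singular values converges to an absolute Cauchy law. We supply a remainder for
both statements.

\begin{theorem}[Wiener area]\label{thm:area}
\textup{(a) Counts.} For every $Q$ and all $t>0$,
\[
 \E|N_A(t)-\Theta(t)|^2\le C\log(2+\Theta(t)),\qquad
 |N_A(t)-\Theta(t)|\le C\log(2+\Theta(t))+\Xi,
\]
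with $C$ absolute and $\Xi$ as in Theorem~\ref{thm:main}. The same bounds hold
at every conditional stage. In particular, for $Q=I_d$ with $d\ge2$,
\[
 \sup_{t>0}\Bigl|\frac{N_A(t)}d-\frac2\pi\arctan\frac1{2t}\Bigr|
 \le\frac{C\log d+\Xi}d .
\]

\smallskip\noindent\textup{(b) Singular values.} In infinite rank, almost
surely,
\[
 \Theta(s_k(A))=k+O(\log k),\qquad \sum_k|s_k(A)-s_k(T)|<\infty,
\]
whether or not $A$ is trace class. If $q_i=i^{-a}$ with $a>1$, then
\[
 s_k(A)=\frac12\Bigl(k\cos\frac\pi{2a}\Bigr)^{-a}
 \Bigl(1+O\Bigl(\frac{\log k}k\Bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
\emph{Counts.}
By \cite[Theorem~2(a) and its proof]{Zhao}, $A$ is the Gaussian image of the
operator on $L^2(0,1)$ with kernel $\frac12\operatorname{sgn}(t-s)$, and its
mean model has $N_T(t)=2\lceil(\Theta(t)-1)/2\rceil$. Thus $|N_T-\Theta|\le1$,
and Theorem~\ref{thm:main} gives (a).

\emph{Singular values.}
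We have $N_A(s_k(A))<k\le N_A(t)$ for $t<s_k(A)$. Since $\Theta$ is continuous,
(a) gives $\Theta(s_k(A))=k+O(\log k)$. Summability is the case $p=1$ of
\eqref{eq:consequences}. For $q_i=i^{-a}$, compare the sum defining $\Theta$
with an integral, using
$\int_0^\infty\arctan(y^{-a})\,dy=\pi/(2\cos\frac\pi{2a})$. This gives
$\Theta(t)=(2t)^{-1/a}/\cos\frac\pi{2a}+O(1)$, and inversion gives the last
formula.
\end{proof}

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
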